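\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact instability criteria for charged black holes in Einstein-Gauss-Bonnet gravity, with and without a mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count exactly the superradiant growing modes of a charged scalar field confined by a mirror around a charged Einstein-Gauss-Bonnet black hole, in every dimension $D\geq5$. In each angular sector their number equals the number of zeros of one real function. We prove that the critical mirror radius decreases strictly with the Gauss-Bonnet coupling $\alpha$. At the largest allowed coupling it reaches the horizon if and only if the scalar charge exceeds an explicit value. We then remove the mirror and consider fields heavy enough to trap the whole superradiant band. A black hole is unstable to some such field if and only if $\Phi^2+2\gamma\alpha/r_+^2>1$, where $\Phi$ is the horizon potential, $r_+$ is the horizon radius and $\gamma>1$ is an explicit constant depending only on $D$. In five dimensions this condition is $M<\alpha+\sqrt{Q^2+32\alpha^2/27}$.
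\end{abstract}

\maketitle

\section{Introduction}

A wave scattered by a black hole can return with more energy than it carried in \cite{Zeldovich,Review}. For a field of charge $q$ and a horizon at electric potential $\Phi$, this happens at positive frequencies below $\omega_s=q\Phi$ \cite{Bekenstein}. If a mirror, or the mass $\mu$ of the field, keeps sending the wave back, the amplification can become an instability \cite{PressTeukolsky}. For the Reissner-Nordstr\"om black hole a mirror produces one, as shown numerically \cite{Degollado,DiasMasachs} and in several analytic approximations \cite{HodBomb,LiZhao}. The mass alone does not \cite{HodRN}.

Above four dimensions, the Einstein equations admit higher curvature corrections that keep them of second order \cite{Lovelock}. The first of these is the Gauss-Bonnet term, with coupling $\alpha$. Fierro, Grandi and Oliva \cite{FGO} showed numerically, for $D=5,6,7$ and sample parameters, that the charged black holes of this theory become unstable when the mirror is moved past a critical radius. They found evidence that this radius decreases with $\alpha$, and argued that it stays a finite distance from the horizon.

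Later work indicated that the mirror may be unnecessary. In $D=5$, Grandi and Salazar Landea \cite{GrandiLandea} numerically found growing quasibound states, as well as stationary bound states, called clouds. Brihaye and Hartmann \cite{BrihayeHartmann} studied these clouds further and excluded them at $\alpha=0$. Some regular black holes are also unstable without a mirror \cite{Dolan}. For general four-dimensional metrics, Hod \cite{HodSufficient} obtained the sufficient condition $\Phi>Q/M$ by a WKB argument at $\mu r_+\gg1$. Rigorous constructions of growing modes are available on other backgrounds, mainly by perturbation around a threshold \cite{SR,Dold,Zheng,BessetHafner}.

These works leave open exactly which Gauss-Bonnet black holes are unstable, and how many modes grow once the threshold is left behind. We prove the following for all $D\geq5$ and $\alpha\geq0$, with no expansion in any parameter.
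\begin{enumerate}
\item The number of growing modes equals the number of zeros of the regular radial solution at $\omega=\omega_s$. This holds for every mirror, and without a mirror when $\mu>\omega_s$ (Theorem \ref{thm:count}).
\item The critical radius, and the onset radius of each further growing mode, decrease strictly with $\alpha$ (Theorem \ref{thm:mono}).
\item The distance from the critical radius to the horizon need not stay bounded below. We determine exactly when it does (Theorem \ref{thm:gap}).
\item One algebraic inequality is necessary and sufficient for a black hole without a mirror to be unstable to some field with $\mu\geq\omega_s$ (Theorem \ref{thm:free}). It covers strictly more black holes than $\Phi>Q/M$.
\end{enumerate}

Section II describes the background. Section III sets up the mode problem and locates the growing frequencies. Section IV proves the four theorems, and Section V discusses their scope.

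\section{The theory and its charged black holes}

We write $n=D-3\geq2$ and use the normalization of \cite{FGO},
\begin{equation}
I=\int d^Dx\sqrt{-g}\left[\frac{1}{16\pi G}\left(\mathcal R+\frac{2\alpha\,\mathcal G}{n(n-1)}-\frac{n+1}{2n}F_{ab}F^{ab}\right)-|(\nabla-iqA)\phi|^2-\mu^2|\phi|^2\right],
\end{equation}
where $\mathcal G=\mathcal R^2-4\mathcal R_{ab}\mathcal R^{ab}+\mathcal R_{abcd}\mathcal R^{abcd}$ and $\alpha\geq0$. The charged black hole on the Einstein branch \cite{BoulwareDeser,Wiltshire} has $\phi=0$ and
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{n+1}^2,\qquad A=-\frac{Q}{r^n}\,dt,\\
f=1+\frac{r^2}{4\alpha}\left(1-\sqrt{1+8\alpha\left(\frac{2M}{r^{n+2}}-\frac{Q^2}{r^{2n+2}}\right)}\right),
\end{gather}
with the limit understood at $\alpha=0$. We take $Q>0$ and $q>0$. The case $qQ<0$ follows by complex conjugation of the field.

The function $y=1-f$ satisfies
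\begin{equation}\label{eq:y}
y+\frac{2\alpha y^2}{r^2}=\frac{2M}{r^n}-\frac{Q^2}{r^{2n}},
\end{equation}
or equivalently
\begin{equation}\label{eq:h}
f\left(1+\frac{2\alpha(1+y)}{r^2}\right)=\frac{h(r)}{r^n},\qquad h(r)=r^n+2\alpha r^{n-2}+\frac{Q^2}{r^n}-2M .
\end{equation}
The function $h$ is strictly convex in $\ln r$, tends to $+\infty$ at both ends, and increases with $\alpha$. Its larger zero is the horizon radius $r_+$.

Two distinct zeros require $M>Q$. At a zero, $r^n>Q^2/2M$ and $\alpha r^{n-2}<M$, so $\alpha<M(2M/Q^2)^{1-2/n}$. At fixed $M>Q$, the nonextremal black holes therefore fill a bounded interval $0\leq\alpha<\alpha_{\max}$.\footnote{The bound holds in every dimension. This corrects the statement in \cite{FGO} that the charged solution exists for arbitrarily large $\alpha$ in $D=6,7$.} Along this interval $r_+$ decreases strictly, and at $\alpha_{\max}$ it becomes a double zero. For $r\geq r_+$ the right side of \eqref{eq:y} is positive. Hence $f$ is analytic there, and $0<f<1$ for $r>r_+$.

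It is convenient to use the dimensionless variables
\begin{equation}
\rho=\frac{r}{r_+},\qquad z=\rho^{-n},\qquad \Phi=\frac{Q}{r_+^n},\qquad x=\frac{2\alpha}{r_+^2}.
\end{equation}
The horizon condition reads $2M/r_+^n=1+x+\Phi^2$, and \eqref{eq:y} becomes
\begin{equation}\label{eq:master}
y+\frac{xy^2}{\rho^2}=(1+x)z+\Phi^2z(1-z).
\end{equation}
Differentiating \eqref{eq:h} gives the temperature $T=f'(r_+)/4\pi$,
\begin{equation}\label{eq:T}
4\pi Tr_+=\frac{n+(n-2)x-n\Phi^2}{1+2x}.
\end{equation}
At extremality $\Phi^2=1+(n-2)x/n$, and $r_+^{2-n}h''(r_+)=n^2+(n-2)^2x+n^2\Phi^2$. Equation \eqref{eq:h} then gives
\begin{equation}\label{eq:b}
f=b(\rho-1)^2+O\big((\rho-1)^3\big),\qquad b=\frac{n^2+(n-1)(n-2)x}{1+2x}.
\end{equation}
We assume $T>0$ unless we refer explicitly to $\alpha_{\max}$.

\section{Scalar perturbations and growing modes}

At linear order the scalar decouples from the metric and the Maxwell field. Let $\phi=e^{-i\omega t}R(r)Y_l$, where $Y_l$ is a spherical harmonic with Laplace eigenvalue $-L$, $L=l(l+n)$. Define
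\begin{equation}
\omega_s=q\Phi,\qquad \nu=\omega-\omega_s,\qquad V(r)=\omega_s(1-z),\qquad \lambda=\mu^2 .
\end{equation}
The Klein-Gordon equation takes the form
\begin{equation}\label{eq:radial}
(pR')'+UR=0,\qquad p=r^{n+1}f,\qquad U=r^{n+1}\left(\frac{(\nu+V)^2}{f}-\lambda-\frac{L}{r^2}\right).
\end{equation}
We study it on $r_+<r<r_m$, where $r_m$ is the radius of a Dirichlet mirror. The value $r_m=\infty$ means that there is no mirror.

The horizon is a regular singular point. From now on $R$ denotes the ingoing Frobenius solution,
\begin{equation}\label{eq:in}
R=(r-r_+)^{-i\nu/4\pi T}\big(1+O(r-r_+)\big).
\end{equation}
Its recursion has denominators $j(j-i\nu/2\pi T)$ with $j\geq1$, so $R$ is holomorphic in $(\nu,\lambda)$ for $\operatorname{Im}\nu>-2\pi T$. We call
\begin{equation}
R_0=R\big|_{\nu=0}
\end{equation}
the \emph{threshold solution}. It is real, it is analytic at the horizon, and $R_0(r_+)=1$.

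A second solution $S$ carries the outer boundary condition. For finite $r_m$ we set $S(r_m)=0$ and $pS'(r_m)=-1$.

For $r_m=\infty$, put $dr_*=dr/f$ and $u=r^{(n+1)/2}S$. Equation \eqref{eq:radial} becomes
\begin{equation}\label{eq:tortoise}
\frac{d^2u}{dr_*^2}=(\kappa^2+v)u,\qquad \kappa^2=\lambda-\omega^2,
\end{equation}
where $v=O(r^{-2})$ because $n\geq2$. For $\operatorname{Re}\kappa>0$, the usual Volterra iteration \cite{ReedSimon} gives a unique solution with $e^{\kappa r_*}u\to1$ and $e^{\kappa r_*}du/dr_*\to-\kappa$. This defines $S$, and every independent solution grows exponentially. The iteration converges locally uniformly in the parameters. It applies whenever $\operatorname{Im}\omega>0$ or $|\omega|<\mu$.

In both cases $S$ is holomorphic in $(\nu,\lambda)$, and it is real when they are real. The Wronskian
\begin{equation}
W(\nu,\lambda)=p\,(RS'-R'S)
\end{equation}
does not depend on $r$. A \emph{growing mode} is a zero of $W$ with $\operatorname{Im}\nu>0$, and its multiplicity is the order of that zero. A \emph{cloud} is a zero with $r_m=\infty$ and real $\omega$, $|\omega|<\mu$.

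The growing frequencies are controlled by the number
\begin{equation}\label{eq:sigma}
\sigma=\sup_{r>r_+}\frac{(1-z)^2}{f},
\end{equation}
which depends only on the black hole. The ratio tends to $0$ at the horizon and to $1$ at infinity, so $1\leq\sigma<\infty$. Part (i) of the next lemma is an analogue of Howard's semicircle theorem for shear flows \cite{Howard}. Part (ii) is the standard flux argument.

\begin{lemma}\label{lem:disc}
Let $r_m\leq\infty$ and $\mu\geq0$.

(i) A growing mode can exist only if $\mu^2<\sigma\omega_s^2$. Its frequency $\omega$ lies in the open disc whose diameter is the real interval $[\mu^2/(\sigma\omega_s),\,\omega_s]$.

(ii) Let $\omega$ be real, with $|\omega|<\mu$ if $r_m=\infty$. If $W=0$, then $\omega=\omega_s$.
\end{lemma}

\begin{proof}
(i) A growing mode vanishes like a positive power of $r-r_+$ at the horizon. It also vanishes at the mirror or decays exponentially at infinity. We may therefore rescale it so that $r^{n+1}|R|^2dr/f$ is a probability measure, with averages $\langle\cdot\rangle$. Multiply \eqref{eq:radial} by $\bar R$ and integrate. The boundary terms vanish, and
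\begin{equation}
\nu^2+2\nu\langle V\rangle+\langle V^2\rangle=K,\qquad K=\int p|R'|^2dr+\Big\langle f\Big(\lambda+\frac L{r^2}\Big)\Big\rangle .
\end{equation}
The imaginary part gives $\operatorname{Re}\nu=-\langle V\rangle$. The real part then gives $|\nu|^2=\langle V^2\rangle-K$. By \eqref{eq:sigma}, $K>\lambda\langle f\rangle\geq\lambda\langle V^2\rangle/(\sigma\omega_s^2)$, so
\begin{equation}
|\nu|^2<\Big(1-\frac{\lambda}{\sigma\omega_s^2}\Big)\langle V^2\rangle .
\end{equation}
The factor in parentheses must be positive. Since $0\leq V\leq\omega_s$, we also have $\langle V^2\rangle\leq-\omega_s\operatorname{Re}\nu$. Therefore $|\nu|^2+\big(\omega_s-\lambda/(\sigma\omega_s)\big)\operatorname{Re}\nu<0$, which is the stated disc.

(ii) For real $\nu$ the flux $\operatorname{Im}(pR'\bar R)$ is constant, and \eqref{eq:in} shows that it equals $-\nu r_+^{n+1}$. If $W=0$, then $R$ is a multiple of the real function $S$ and the flux vanishes.
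\end{proof}

\section{Analytic results}

\subsection{The number of growing modes}

Equation \eqref{eq:radial} is quadratic in the frequency, with a term linear in it, and its growing modes are complex. Sturm's oscillation theorem does not apply to them directly. They are nevertheless counted by zeros.

\begin{theorem}\label{thm:count}
Suppose that $r_m<\infty$ and $\mu\geq0$, or that $r_m=\infty$ and $\mu>\omega_s$. For each spherical harmonic, the number $N$ of growing modes, counted with multiplicity, equals the number $Z$ of zeros of $R_0$ in the open interval $(r_+,r_m)$. Both numbers are finite.
\end{theorem}

We vary $\lambda$ and show that $N$ and $Z$ jump together. Moving a threshold mode into the upper half plane by changing the mass is the method of Shlapentokh-Rothman \cite{SR}. Lemma \ref{lem:disc} lets us turn that local step into a global count.

\begin{proof}
Let $\lambda$ range over $[0,\infty)$ if $r_m<\infty$, and over $(\omega_s^2,\infty)$ if $r_m=\infty$. Fix $\lambda_0$ in this range.

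\emph{Step 1: derivatives at a threshold.} Suppose that $W(0,\lambda_0)=0$, so that $R_0=cS$ with $c$ real and nonzero. Let a dot denote $\partial_\nu$ or $\partial_\lambda$ at $(0,\lambda_0)$. Then
\begin{equation}
\dot W=p(\dot RS'-\dot R'S)+p(R\dot S'-R'\dot S).
\end{equation}
The second term tends to zero as $r\to r_m$. For finite $r_m$ this is because the data of $S$ are fixed. For $r_m=\infty$ it is because $R$ and $R'$ decay exponentially, and so do $\dot S$ and $\dot S'$ by Cauchy's estimates.

By \eqref{eq:radial}, the first term has radial derivative $\dot URS$. Hence
\begin{equation}
c\,\dot W=\lim_{r\to r_+}p(\dot RR_0'-\dot R'R_0)+\int_{r_+}^{r_m}\dot UR_0^2\,dr .
\end{equation}
For $\partial_\lambda$ the limit is zero, since $\dot R$ is analytic at $r_+$. For $\partial_\nu$, equation \eqref{eq:in} shows that $\dot R$ equals $-(i/4\pi T)R_0\ln(r-r_+)$ plus an analytic function. The limit is then $ir_+^{n+1}$. We obtain
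\begin{equation}\label{eq:derivs}
c\,\partial_\lambda W=-I_0,\qquad c\,\partial_\nu W=I_1+ir_+^{n+1},
\end{equation}
where
\begin{equation}
I_0=\int_{r_+}^{r_m}r^{n+1}R_0^2\,dr>0,\qquad I_1=2\int_{r_+}^{r_m}r^{n+1}\frac Vf R_0^2\,dr>0 .
\end{equation}
Thus $\nu=0$ is a simple zero of $W$. By the implicit function theorem it continues to a curve $\nu(\lambda)$ with
\begin{equation}\label{eq:rate}
\operatorname{Im}\nu(\lambda)=\frac{r_+^{n+1}I_0}{I_1^2+r_+^{2n+2}}\,(\lambda_0-\lambda)+O\big((\lambda-\lambda_0)^2\big).
\end{equation}

\emph{Step 2: the jumps of $N$.} By Lemma \ref{lem:disc}(i), every growing frequency lies in the compact half disc
\[
H=\{\omega:\ |\omega-\omega_s/2|\leq\omega_s/2,\ \operatorname{Im}\omega\geq0\},
\]
which does not depend on $\lambda$. The function $W$ is holomorphic near $H$. When $r_m=\infty$, this uses $|\omega|\leq\omega_s<\mu$ on $H$.

By Lemma \ref{lem:disc}(ii), the only possible real zero in $H$ is $\nu=0$. In particular $W(\cdot,\lambda_0)$ is not identically zero, and it has finitely many zeros in $H$. Surround them by small disjoint discs, with those around nonreal zeros contained in the upper half plane. For $\lambda$ near $\lambda_0$, Rouch\'e's theorem preserves the number of zeros in each disc. By compactness there are no others in $H$.

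It follows that $N$ is constant near $\lambda_0$ if $W(0,\lambda_0)\neq0$. If $W(0,\lambda_0)=0$, equation \eqref{eq:rate} gives, near $\lambda_0$,
\begin{equation}\label{eq:jump}
N(\lambda)=\begin{cases}N(\lambda_0)+1,&\lambda<\lambda_0,\\ N(\lambda_0),&\lambda\geq\lambda_0.\end{cases}
\end{equation}

\emph{Step 3: the jumps of $Z$.} Set $\nu=0$. Choose $r_0<r_m$ such that, for all $\lambda$ near $\lambda_0$, we have $R_0(r_0)\neq0$ and $S>0$ on $[r_0,r_m)$. The zeros of $R_0$ in $[r_+,r_0]$ are simple and avoid the endpoints. Their number is therefore finite and constant near $\lambda_0$.

On the remaining interval,
\begin{equation}
\Big(\frac{R_0}{S}\Big)'=-\frac{W(0,\lambda)}{pS^2},\qquad \int_{r_0}^{r_m}\frac{dr}{pS^2}=\infty .
\end{equation}
So $R_0$ has exactly one zero in $(r_0,r_m)$ if $R_0(r_0)W(0,\lambda)>0$, and none otherwise.

If $W(0,\lambda_0)\neq0$, this shows that $Z$ is constant near $\lambda_0$. If $W(0,\lambda_0)=0$, then $R_0(r_0)$ has the sign of $c$. By \eqref{eq:derivs}, the extra zero is then present exactly when $\lambda<\lambda_0$. Hence $Z$ also obeys \eqref{eq:jump}.

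\emph{Step 4: large mass.} Steps 2 and 3 show that $N-Z$ is locally constant, and therefore constant. For $\lambda>\sigma\omega_s^2$, Lemma \ref{lem:disc} gives $N=0$. For the same $\lambda$ we have $U<0$ at $\nu=0$. Then $pR_0'=-\int_{r_+}^rUR_0\,dr$ is positive as long as $R_0$ is, so $R_0\geq1$ and $Z=0$.
\end{proof}

Let $r_1<r_2<\cdots$ be the zeros of $R_0$ in $(r_+,\infty)$, and set $r_j=\infty$ if there are fewer than $j$. By Theorem \ref{thm:count}, a mirror with $r_j<r_m\leq r_{j+1}$ gives exactly $j$ growing modes. The critical radius is therefore
\begin{equation}
r_c=r_1 .
\end{equation}
No mode grows for $r_m\leq r_c$, and every larger cavity is unstable.

If $\mu<\omega_s$, equation \eqref{eq:tortoise} at $\omega=\omega_s$ is oscillatory at infinity. Every $r_j$ is then finite, and $N\to\infty$ as the mirror recedes. If $\mu>\omega_s$, some mirror produces an instability if and only if the black hole is already unstable without one.

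\subsection{Dependence on the Gauss-Bonnet coupling}

In this subsection $M>Q$, $q$, $\mu$ and $l$ are fixed.

\begin{theorem}\label{thm:mono}
Let $0\leq\alpha_1<\alpha_2<\alpha_{\max}$, and suppose that $r_j(\alpha_1)<\infty$. Then
\begin{equation}
\frac{r_j(\alpha_2)}{r_+(\alpha_2)}<\frac{r_j(\alpha_1)}{r_+(\alpha_1)} .
\end{equation}
Consequently $r_j$ and $r_j-r_+$ decrease strictly with $\alpha$ wherever they are finite. The number of growing modes inside a fixed mirror never decreases with $\alpha$.
\end{theorem}

At fixed $r$, increasing $\alpha$ raises both $\omega_s$ and $f$, and these changes act in opposite directions. The competition disappears if one compares the black holes at fixed $\rho$.

\begin{lemma}\label{lem:f}
At each fixed $\rho>1$, the function $f$ decreases strictly with $\alpha$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative at fixed $\rho$ with respect to $-n\ln r_+$, a parameter that increases with $\alpha$. Then $\dot\Phi=\Phi$. Differentiating $x=2M/r_+^n-1-\Phi^2$ gives $\dot x=1+x-\Phi^2$. Since $x$ increases with $\alpha$, we have $0\leq\dot x\leq1+x$.

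Differentiating \eqref{eq:master} gives
\begin{equation}\label{eq:ydot}
\Big(1+\frac{2xy}{\rho^2}\Big)\dot y=\dot x\Big(z-\frac{y^2}{\rho^2}\Big)+2\Phi^2z(1-z).
\end{equation}
Because $0<y<1$ and $\rho>1$, we have $y\geq y^2/\rho^2$. Using this in the first term of \eqref{eq:master} yields
\begin{equation}
z-\frac{y^2}{\rho^2}\geq-\frac{\Phi^2z(1-z)}{1+x}.
\end{equation}
The right side of \eqref{eq:ydot} is therefore at least $\Phi^2z(1-z)>0$. Hence $\dot f=-\dot y<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
For the rest of this subsection, primes denote $d/d\rho$. The threshold equation is
\begin{equation}\label{eq:scaled}
(PR_0')'+BR_0=0,\quad P=\rho^{n+1}f,\quad B=\rho^{n+1}\left(\frac{\omega_s^2r_+^2(1-z)^2}{f}-\mu^2r_+^2-\frac L{\rho^2}\right).
\end{equation}
As $\alpha$ increases, $\omega_sr_+=qQr_+^{1-n}$ increases and $\mu r_+$ does not. By Lemma \ref{lem:f}, $P$ decreases strictly and $B$ increases strictly at every $\rho>1$.

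Let $u_1$ and $u_2$ be the threshold solutions at $\alpha_1$ and $\alpha_2$. Wherever $u_2\neq0$, Picone's identity gives
\begin{equation}\label{eq:picone}
\Big(P_1u_1u_1'-P_2u_1^2\frac{u_2'}{u_2}\Big)'=(B_2-B_1)u_1^2+(P_1-P_2)u_1'^2+P_2\Big(u_1'-u_1\frac{u_2'}{u_2}\Big)^2 .
\end{equation}
The point $\rho=1$ and the first $j$ zeros of $u_1$ bound $j$ consecutive open intervals. Suppose that $u_2$ has no zero in one of them.

The expression differentiated on the left of \eqref{eq:picone} then tends to zero at both ends of that interval. At $\rho=1$ this follows from $P_1=P_2=0$ and $u_2=1$. At a zero of $u_1$ it follows because a zero of $u_2$ at the same point would be simple. The right side, however, has a positive integral, which is a contradiction.

Thus $u_2$ has at least $j$ zeros before the $j$th zero of $u_1$. The remaining claims follow from the decrease of $r_+$ and Theorem \ref{thm:count}.
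\end{proof}

We can now decide whether the critical radius stays away from the horizon.

\begin{theorem}\label{thm:gap}
Evaluate $r_+$, $\omega_s$ and the constant $b$ of \eqref{eq:b} at $\alpha_{\max}$. If
\begin{equation}\label{eq:BF}
\frac{n^2\omega_s^2r_+^2}{b}>\mu^2r_+^2+L+\frac b4 ,
\end{equation}
then $r_j(\alpha)-r_+(\alpha)\to0$ as $\alpha\to\alpha_{\max}$, for every $j$. Otherwise there is a $\delta>0$ such that $r_c(\alpha)>(1+\delta)r_+(\alpha)$ for all $0\leq\alpha<\alpha_{\max}$.
\end{theorem}

Inequality \eqref{eq:BF} says that the field violates the Breitenlohner-Freedman bound of the extremal $AdS_2$ throat. This mechanism is known from holographic superconductors \cite{HHH}, and Dias and Masachs \cite{DiasMasachs} identified it for Reissner-Nordstr\"om black holes in a cavity.

\begin{proof}
Put $s=\rho-1$. At $\alpha_{\max}$ the coefficients in \eqref{eq:scaled} are analytic at $s=0$, with
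\begin{equation}
P=bs^2+O(s^3),\qquad B=B_0+O(s),\qquad B_0=\frac{n^2\omega_s^2r_+^2}{b}-\mu^2r_+^2-L .
\end{equation}
The Frobenius exponents are $-\frac12\pm\sqrt{\frac14-B_0/b}$. They are nonreal exactly when \eqref{eq:BF} holds.

Suppose that they are nonreal. The extremal equation then has a real solution $s^{-1/2}[\cos(\eta\ln s)+O(s)]$ with $\eta>0$, whose zeros accumulate at $s=0$. Given $\delta>0$, choose a compact subinterval of $(1,1+\delta)$ with $j+1$ of these zeros in its interior. On that interval $P$ and $B$ converge uniformly as $\alpha\to\alpha_{\max}$, and $P$ is bounded away from zero. For $\alpha$ near $\alpha_{\max}$, some nontrivial real solution of \eqref{eq:scaled} therefore has $j+1$ zeros there. By Sturm's separation theorem \cite{Hartman}, $R_0$ has at least $j$. Hence $r_j/r_+<1+\delta$.

Suppose instead that the exponents are real. The larger one, $\eta$, gives an extremal solution $u_2=s^\eta(1+O(s))$, which is positive on some interval $(1,1+\delta]$. Let $u_1$ be the threshold solution at any $\alpha<\alpha_{\max}$. The inequalities $P_1>P_2$ and $B_2>B_1$ still hold. Also $P_2u_2'/u_2=O(s)$, so the boundary term of \eqref{eq:picone} at $\rho=1$ still vanishes. Integrating \eqref{eq:picone} up to a zero of $u_1$ in $(1,1+\delta]$ would give the same contradiction as before.
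\end{proof}

In $D=5$ we have $\alpha_{\max}=M-Q$. At this coupling $r_+^2=Q$, $\Phi=1$ and $b=4Q/(4M-3Q)$, so \eqref{eq:BF} becomes
\begin{equation}
q^2(4M-3Q)>\mu^2Q+l(l+2)+\frac{Q}{4M-3Q}.
\end{equation}
For the values $M=1$, $Q=0.99$, $\mu=0.3$, $l=1$ of \cite{FGO}, this reads $1.03\,q^2>4.050\ldots$. It fails at their value $q=0.6$, which proves that the gap they observed persists up to $\alpha_{\max}$. It holds at $q=2$, so the gap is not a general feature.

\subsection{Instability without a mirror}

Define
\begin{equation}\label{eq:gamma}
G_n(z)=\frac{1-z^{1+2/n}(2-z)^2}{1-z},\qquad \gamma_n=\sup_{0<z<1}G_n(z).
\end{equation}
The function $G_n$ extends continuously to $[0,1]$, and $G_n(z)=1+z+o(z)$ as $z\to0$. Thus $1<\gamma_n<\infty$.

\begin{theorem}\label{thm:free}
For a nonextremal charged black hole with $r_m=\infty$, the following statements are equivalent.

(a) The parameters satisfy
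\begin{equation}\label{eq:criterion}
\Phi^2+\gamma_n\frac{2\alpha}{r_+^2}>1 .
\end{equation}

(b) Some scalar field with $\mu\geq q\Phi$ has a growing mode.

(c) Some scalar field has a cloud.

When they hold, $\sigma>1$. For each $l$ and each fixed ratio $\mu/(q\Phi)$ in $(1,\sqrt\sigma)$, the number of growing modes tends to infinity as $q\to\infty$. There are no growing modes if the ratio is at least $\sqrt\sigma$. For each $l$, clouds with any prescribed number of radial nodes exist for suitable $q$ and $\mu$.
\end{theorem}

\begin{proof}
We first show that (a) is equivalent to $\sigma>1$. The inequality $f<(1-z)^2$ is the same as $y>z(2-z)$. At fixed $\rho$, the function $F(t)=t+xt^2/\rho^2$ is strictly increasing for $t\geq0$. Using \eqref{eq:master} and $\rho^{-2}=z^{2/n}$, we find
\begin{equation}\label{eq:factor}
F(y)-F\big(z(2-z)\big)=z(1-z)\big[\Phi^2+xG_n(z)-1\big].
\end{equation}
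So $f<(1-z)^2$ at some radius exactly when \eqref{eq:criterion} holds.

Suppose that $\sigma=1$. Lemma \ref{lem:disc}(i) excludes (b). By Lemma \ref{lem:disc}(ii), a cloud would have $\omega=\omega_s<\mu$ and radial profile $R_0$. In that case Step 4 of Theorem \ref{thm:count} gives $R_0\geq1$, so $R_0$ cannot decay. This excludes (c).

Suppose now that $\sigma>1$. Fix $\beta\in(1,\sqrt\sigma)$ and set $\mu=\beta\omega_s$. There is an $\epsilon>0$ and a compact interval $J$ of positive length on which $(1-z)^2/f\geq\beta^2+\epsilon$. Neither depends on $q$. At $\nu=0$ we have
\begin{equation}
U\geq r^{n+1}\Big(\epsilon\,q^2\Phi^2-\frac{L}{r^2}\Big)\qquad\text{on }J,
\end{equation}
while $p$ is independent of $q$. By Sturm's comparison theorem \cite{Hartman}, the number of zeros of $R_0$ in $J$ tends to infinity with $q$. Since $\mu>\omega_s$, Theorem \ref{thm:count} gives at least as many growing modes. This proves (b). The absence of growing modes for $\mu\geq\sqrt\sigma\,\omega_s$ is Lemma \ref{lem:disc}(i).

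Finally, given $j\geq0$, choose $q$ so that $Z>j$. Keep $q$ fixed and increase $\lambda$ past $\sigma\omega_s^2$. By Steps 3 and 4 of Theorem \ref{thm:count}, $Z$ falls to zero in unit steps, and each step occurs at a cloud. At the step from $j+1$ to $j$, the cloud has exactly $j$ nodes. This proves (c) and the last claim.
\end{proof}

At $\alpha=0$, nonextremality means $\Phi<1$, so \eqref{eq:criterion} fails, in agreement with \cite{BrihayeHartmann}. For any $\alpha>0$ it holds sufficiently near extremality, because an extremal black hole has $\Phi\geq1$ by \eqref{eq:T}. It also holds for arbitrarily small nonzero $Q$ if $r_+^2\leq2\gamma_n\alpha$.

The need for a region with $V^2>\mu^2f$ is also the starting point of Hod's argument \cite{HodSufficient}. His condition $\Phi>Q/M$, applied to the present metric, reads $\Phi^2+x>1$. It corresponds to evaluating the bracket in \eqref{eq:factor} at $z=0$, that is, at spatial infinity. Since $\gamma_n>1$, it misses the nonempty open set $\Phi^2+x<1<\Phi^2+\gamma_nx$ of unstable black holes.

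In five dimensions the criterion can be written directly in terms of $M$, $Q$ and $\alpha$. With $t=1-z$ we have $G_2=2t-t^3$, whose maximum is at $t^2=2/3$. Hence $\gamma_2^2=32/27$. Condition \eqref{eq:criterion} becomes $r_+<\bar r$, where
\[
\bar r^2=\gamma_2\alpha+\sqrt{Q^2+\gamma_2^2\alpha^2}.
\]
Both radii lie in the range $r^2\geq Q$, on which $h$ is increasing. The condition is therefore equivalent to $h(\bar r)>0$, and
\[
h(\bar r)=2\Big(\alpha+\sqrt{Q^2+\gamma_2^2\alpha^2}-M\Big).
\]
The five-dimensional black holes that satisfy (a)--(c) are thus exactly those with
\begin{equation}
\alpha+Q<M<\alpha+\sqrt{Q^2+\frac{32}{27}\alpha^2}\,.
\end{equation}
The left inequality is the nonextremality condition.

\section{Conclusions}

The zeros of one real solution count the growing scalar modes of a charged Einstein-Gauss-Bonnet black hole in a cavity. This establishes the instability found in \cite{FGO} in every dimension $D\geq5$, and it proves that the critical radius decreases with $\alpha$ for all values of the other parameters. The critical radius stays a finite distance from the horizon only when \eqref{eq:BF} fails. Without a mirror, the five-dimensional numerical examples of \cite{GrandiLandea,BrihayeHartmann} belong to a family that exists in every dimension, and \eqref{eq:criterion} gives its exact boundary.

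Theorem \ref{thm:count} has a counterpart in mechanics. By the Kelvin-Tait-Chetaev theorem, the number of unstable modes of a fully damped system equals the number of negative directions of its potential energy, whatever the gyroscopic forces \cite{KTC}. Here the horizon plays the role of the damping, and the term $2\nu V$ that of the gyroscopic force. A related energy argument gives the superradiant instability of anti-de Sitter black holes with ergoregions \cite{GHIW}. Our proof of Theorem \ref{thm:count} uses only the analyticity and positivity of $f$, its simple zero and its falloff. It therefore also applies to asymptotically flat charged Lovelock black holes with a nondegenerate horizon and a regular exterior.

These results concern linear scalar modes. The gravitational instabilities found in parts of the parameter space \cite{GleiserDotti,Takahashi} belong to a separate sector. Without a mirror we have not classified fields with $\mu<\omega_s$. Part of the superradiant band then escapes to infinity, so Lemma \ref{lem:disc}(ii) no longer excludes other real resonances. This is the problem of mode stability on the real axis, discussed for Reissner-Nordstr\"om in \cite{Gajic}. The nonlinear endpoint is also left open. The clouds of Theorem \ref{thm:free} are the natural starting points for extending the hairy black holes of \cite{GrandiLandea} to all dimensions.

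\begin{thebibliography}{99}
\bibitem{Zeldovich} Ya.~B.~Zel'dovich, JETP Lett. {\bf 14}, 180 (1971).
\bibitem{Review} R.~Brito, V.~Cardoso and P.~Pani, \emph{Superradiance}, arXiv:1501.06570.
\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D {\bf 7}, 949 (1973).
\bibitem{PressTeukolsky} W.~H.~Press and S.~A.~Teukolsky, Nature {\bf 238}, 211 (1972).
\bibitem{Degollado} J.~C.~Degollado, C.~A.~R.~Herdeiro and H.~F.~R\'unarsson, \emph{Rapid growth of superradiant instabilities for charged black holes in a cavity}, arXiv:1305.5513.
\bibitem{DiasMasachs} O.~J.~C.~Dias and R.~Masachs, \emph{Charged black hole bombs in a Minkowski cavity}, arXiv:1801.10176.
\bibitem{HodBomb} S.~Hod, \emph{Analytic treatment of the charged black-hole-mirror bomb in the highly explosive regime}, arXiv:1310.6101. See also arXiv:1606.00444.
\bibitem{LiZhao} R.~Li and J.~Zhao, \emph{Superradiant instability of $D$-dimensional Reissner-Nordstr\"om black hole mirror system}, arXiv:1404.6309.
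\bibitem{HodRN} S.~Hod, Phys. Lett. B {\bf 718}, 1489 (2013), arXiv:1304.6474.
\bibitem{Lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{FGO} O.~Fierro, N.~Grandi and J.~Oliva, \emph{Superradiance of charged black holes in Einstein-Gauss-Bonnet gravity}, arXiv:1708.06037.
\bibitem{GrandiLandea} N.~Grandi and I.~Salazar Landea, \emph{Scalar hair around charged black holes in Einstein-Gauss-Bonnet gravity}, arXiv:1711.01643.
\bibitem{BrihayeHartmann} Y.~Brihaye and B.~Hartmann, \emph{Critical phenomena of charged Einstein-Gauss-Bonnet black holes with charged scalar hair}, arXiv:1804.10536.
\bibitem{Dolan} S.~R.~Dolan, M.~A.~A.~de Paula, L.~C.~S.~Leite and L.~C.~B.~Crispino, \emph{Superradiant instability of a charged regular black hole}, arXiv:2401.14967.
\bibitem{HodSufficient} S.~Hod, \emph{A sufficient condition for the development of superradiant instabilities in charged black-hole spacetimes}, arXiv:2501.02053.
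\bibitem{SR} Y.~Shlapentokh-Rothman, \emph{Exponentially growing finite energy solutions for the Klein-Gordon equation on sub-extremal Kerr spacetimes}, arXiv:1302.3448.
\bibitem{Dold} D.~Dold, \emph{Unstable mode solutions to the Klein-Gordon equation in Kerr-anti-de Sitter spacetimes}, arXiv:1509.04971.
\bibitem{Zheng} W.~Zheng, \emph{Exponentially-growing mode instability on Reissner-Nordstr\"om--anti-de-Sitter black holes}, arXiv:2410.04750.
\bibitem{BessetHafner} N.~Besset and D.~H\"afner, \emph{Existence of exponentially growing finite energy solutions for the charged Klein-Gordon equation on the De Sitter-Kerr-Newman metric}, arXiv:2004.02483.
\bibitem{BoulwareDeser} D.~G.~Boulware and S.~Deser, Phys. Rev. Lett. {\bf 55}, 2656 (1985).
\bibitem{Wiltshire} D.~L.~Wiltshire, Phys. Lett. B {\bf 169}, 36 (1986).
\bibitem{ReedSimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory} (Academic Press, 1979), Sec.~XI.8.
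\bibitem{Howard} L.~N.~Howard, J. Fluid Mech. {\bf 10}, 509 (1961).
\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, \emph{Holographic superconductors}, arXiv:0810.1563.
\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations} (Wiley, 1964), Ch.~XI.
\bibitem{KTC} For a review see R.~Krechetnikov and J.~E.~Marsden, Rev. Mod. Phys. {\bf 79}, 519 (2007).
\bibitem{GHIW} S.~R.~Green, S.~Hollands, A.~Ishibashi and R.~M.~Wald, \emph{Superradiant instabilities of asymptotically anti-de Sitter black holes}, arXiv:1512.02644.
\bibitem{GleiserDotti} R.~J.~Gleiser and G.~Dotti, Phys. Rev. D {\bf 72}, 124002 (2005).
\bibitem{Takahashi} T.~Takahashi, \emph{Instability of charged Lovelock black holes: vector perturbations and scalar perturbations}, arXiv:1209.2867.
\bibitem{Gajic} D.~Gajic, \emph{Charged scalar fields on Reissner-Nordstr\"om spacetimes I: integrated energy estimates}, arXiv:2603.28874.
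\end{thebibliography}

\end{document}
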